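\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}
\def\Diff{\mathrm{Diff}}
\def\res{\mathrm{res}}
\def\m{\mathfrak{m}}
\def\mass{\mathsf{m}}

\title{Renormalization Hopf algebras for arbitrary gauge theories:\\ Necessity and rigidity of the Slavnov--Taylor identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hopf ideal that the classical master equation induces in the renormalization Hopf algebra, without restrictions on the gauge group, the masses or the form of the relations between the couplings. It is generated by the master equation for the action dressed with the Green's functions. In the quotient the Green's functions generate a Hopf subalgebra, whose character group we compute exactly.

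We then prove two converses for Hopf ideals generated by identities between Green's functions. The Slavnov--Taylor identities are necessary for the Green's functions to close under the coproduct, and an ideal that violates them is degenerate. For massless Yang--Mills theory, with or without quarks, such an ideal contains the Slavnov--Taylor identities if and only if it is not finitely generated. If they first fail at $l$ loops, the ideal is generated in loop orders at most $l+1$, and this bound is optimal.
\end{abstract}

\section{Introduction}

The interactions of a gauge theory are not independent, and renormalization has to preserve the relations between them. Once the subtraction of subdivergences is written as a coproduct on Feynman graphs \cite{CK00,CK01}, this requirement takes an algebraic form: the identities that express the symmetry should generate a Hopf ideal. For quantum chromodynamics, Kreimer \cite{Kre06} argued that the Slavnov--Taylor identities for the couplings are equivalent to the existence of a Hopf subalgebra indexed by the loop number. Van Suijlekom proved that they generate a Hopf ideal \cite{Sui07,Sui08}. This was extended to vertices of arbitrary valence in \cite{KS09}, and by Prinz \cite{Pri22} to super- and non-renormalizable theories with several coupling constants. Foissy \cite{Foi15} studied the multigradings for which the Green's functions generate a Hopf subalgebra when no identities are imposed.

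Our starting point is \cite{Sui09} (see also \cite{Sui10}), where these Hopf ideals were traced back to the master equation. There the ideal $I$ of relations between the couplings gives rise to a Hopf ideal, defined indirectly as the vanishing ideal of the stabilizer of $I$. Generators are found only for {\it simple} theories, in which the masses vanish and all couplings are powers of a single one. The resulting group is described as an unspecified subgroup of a semidirect product. Moreover, the explicit identities in \cite{Sui09,KS09,Pri22} are multiplicative: they equate products of powers of Green's functions. A general master equation is not of this form, since a Yukawa term in an abelian theory already leads to a trinomial.

In the first part of this paper we remove these restrictions. For an arbitrary ideal $I$, and possibly infinitely many vertices, we give generators for the Hopf ideal and identify the character group exactly (Theorem \ref{thm:ideal}). For a gauge theory the generators are the coefficients of the master equation for the dressed action (Corollary \ref{corl:master}). The description of the group depends on which collections of vertices can be assembled into a one-particle irreducible graph. We settle this by a finite criterion in Section \ref{sect:diffeo}.

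The second part asks whether other identities could have served as well. We consider all Hopf ideals generated by polynomial identities between the Green's functions of the constrained theory. Modulo such an ideal, the Green's functions close under the coproduct if and only if an explicit family of Slavnov--Taylor identities holds (Theorem \ref{thm:converse}). This is a precise form, valid for every theory, of the equivalence put forward in \cite{Kre06}. The same method determines the minimal rank of a multigrading, which is the subject of a conjecture in \cite{Foi15} (Corollary \ref{corl:rank}). We then drop the requirement of closure altogether. Under mild hypotheses, an ideal that violates the Slavnov--Taylor identities constrains the Green's functions only along a hypersurface in the space of couplings (Theorem \ref{thm:rigid}). In a simple theory it involves only finitely many loop orders (Theorem \ref{thm:loops}). Section \ref{sect:ym} gives the optimal bound for Yang--Mills theory.

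The coproduct formula and the coaction that we use are those of \cite{Sui08,Sui09}. Our main tool is that the character group acts affinely on the space of Green's functions, an instance of the group of formal flows of a pre-Lie algebra \cite{AG81}. The rigidity argument is similar in spirit to the study of Lie algebras of vector fields tangent to a variety in \cite{HM93}. All results are algebraic: we do not prove that any particular Feynman rules satisfy the identities.

\section{Preliminaries on Hopf algebras}

All Hopf algebras below are commutative and of countable dimension over $\C$. They are subquotients of a connected graded Hopf algebra, so the antipode is the locally finite convolution series $\sum_k(\epsilon-\mathrm{id})^{*k}$. Hence every bi-ideal is a Hopf ideal and every sub-bialgebra is a Hopf subalgebra. For a Hopf ideal $J$ we denote by $G_J$ the group of characters that vanish on $J$.

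\begin{lma}\label{lma:null}
An element on which all of $G_J$ vanishes lies in $J$.
\end{lma}
\begin{proof}
The quotient $B$ by $J$ is reduced, by Cartier's theorem \cite[11.4]{Wat79}. If $h\neq0$ in $B$, then $B[h^{-1}]$ is a non-zero algebra of countable dimension. Its residue fields have countable dimension over $\C$ and thus equal $\C$. This gives a character with $f(h)\neq0$.
\end{proof}

\subsection{Feynman graphs}

Fix a finite set $\Phi$ of fields, BRST-sources included. Some fields are {\it propagating}, and these carry an involution $\phi\mapsto\bar\phi$. Its orbits form the set $R_E$ of edge types; an edge type has two legs, of types $\phi$ and $\bar\phi$. Each element $v$ of the set $R_V$ of vertex types has $N(v)\geq1$ legs with types in $\Phi$. We only assume that there are finitely many vertex types of each valence. Thus different types may have the same legs, a source may occur at several vertices, and mass and mixing terms are vertices of valence two. Put $R=R_V\sqcup R_E$.

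A {\it graph} consists of finitely many vertices, whose legs we call half-edges, and of disjoint pairs of half-edges of conjugate propagating types, its edges. Self-loops are allowed, and unpaired half-edges are {\it external}. A graph is {\it 2-edge-connected}, or {\it 1PI}, if it is connected, has an edge and has no bridge.

\begin{defn}[\cite{CK00,Sui09}]
The Hopf algebra $H$ is the polynomial algebra on the isomorphism classes of 1PI graphs $\Gamma$ equipped with a residue $\res\,\Gamma\in R$ whose legs match the external half-edges. Its coproduct is
$$
\Delta\Gamma=\Gamma\otimes1+1\otimes\Gamma+\sum_\gamma\gamma\otimes\Gamma/\gamma .
$$
The sum runs over the non-empty proper sets of edges $\gamma$ with 1PI components, and over all choices of residues for these components. In $\Gamma/\gamma$ each component is replaced by its residue.
\end{defn}

The Hopf algebra $H$ is graded by the loop number $L$. Let $m(\Gamma)=(m_v)_{v\in R_V}$ count the vertices of each type. For a graph with residue $r$, Euler's formula reads
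\begin{equation}\label{eq:euler}
w(m):=\sum_v(N(v)-2)\,m_v=N(r)-2+2L .
\end{equation}

\subsection{Relations between coupling constants}

Let $P=\C[[\lambda_v:v\in R_V]]$ consist of all formal linear combinations of the monomials $\lambda^m$. Convergence of series means that each coefficient is eventually constant. The continuous linear forms on $P$ are then the finite combinations of coefficients, and a subspace is closed if and only if it equals its double annihilator. If $R_V$ is finite, every ideal is closed.

Throughout, $I$ is a proper closed ideal of $P$ and $A=P/I$, with maximal ideal $\m$. The {\it coefficients modulo $I$} of a series $u\in H[[\lambda]]$ are the elements $\ell(u)\in H$ with $\ell\in I^\perp$. They span the coefficients of the image of $u$ in $A\,\hat\otimes\,H$. Reduction modulo $I$ is a continuous algebra map. So the series whose coefficients modulo $I$ lie in a given subalgebra, or ideal, form a closed subalgebra, or ideal.

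\section{Green's functions and formal diffeomorphisms}\label{sect:diffeo}

Let $\Sigma_r$ be the set of all $m(\Gamma)$ with $\res\,\Gamma=r$, and let $\Aut\,r$ be the group of type-preserving permutations of the legs of $r$. Automorphisms of a graph may permute its external half-edges. We set
$$
W^r=\sum_{\res\,\Gamma=r}\frac{|\Aut\,r|}{|\Aut\,\Gamma|}\,\lambda^{m(\Gamma)}\,\Gamma=\sum_{m\in\Sigma_r}x_{r,m}\,\lambda^m,\qquad G^e=1-W^e,\qquad G^v=\lambda_v+W^v .
$$
These are the Green's functions of \cite{Sui09}, with the couplings written out. The $x_{r,m}$ are non-zero combinations of disjoint sets of graphs. They therefore generate a polynomial algebra $H_R$, over which $H$ is again a polynomial algebra.

Choose wave function factors $C^\phi=\prod_e(G^e)^{\alpha_{\phi,e}}$ with rational exponents, such that $C^\phi C^{\bar\phi}=G^e$ for $e=\{\phi,\bar\phi\}$. Let $C^r$ be the product of the $C^\phi$ over the legs of $r$, so that $C^e=G^e$. Define an algebra map
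$$
\rho:P\to H_R[[\lambda]],\qquad\rho(\lambda_v)=G^v/C^v .
$$
It is well defined and continuous. Indeed, $\rho(\lambda_v)-\lambda_v$ contains only monomials with more than $N(v)$ half-edges in total, and there are finitely many monomials with a given number of half-edges. The next formula is that of \cite{Sui08}; we recall the argument, since our vertices are more general.

\begin{prop}
For every $r\in R$,
\begin{equation}\label{eq:cop}
\Delta W^r=W^r\otimes1+\sum_{m\in\Sigma_r}C^r\rho(\lambda^m)\otimes x_{r,m}.
\end{equation}
\end{prop}
\begin{proof}
A term $\gamma\otimes\Gamma'$ of $\Delta\Gamma$ other than $\Gamma\otimes1$ amounts to the graph $\Gamma'$ together with insertions. At a vertex of type $v$ one inserts nothing or a graph with residue $v$. On an edge of type $e$ one inserts a possibly empty chain of graphs with residue $e$. Each inserted graph with residue $s$ comes with one of the $|\Aut\,s|$ matchings of its external half-edges. This correspondence respects isomorphisms. Counting with the weights $1/|\Aut|$, a vertex of $\Gamma'$ contributes $G^v$ and an edge contributes $\sum_j(W^e)^j=1/G^e$. A count of the half-edges of $\Gamma'$ gives $\prod_{\text{vertices}}C^v=C^r\prod_{\text{edges}}G^e$. The total contribution is thus $C^r\rho(\lambda^{m(\Gamma')})$.
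\end{proof}

In particular $H_R$ is a Hopf subalgebra, and from now on all ideals are taken in $H_R$. For $u=\sum u_m\lambda^m$ put $\tau(u)=\sum\rho(\lambda^m)\otimes u_m$. This is an algebra map, and \eqref{eq:cop} says that $\Delta G^r=(C^r\otimes1)\tau(G^r)$. Taking powers and quotients, we obtain
\begin{equation}\label{eq:coaction}
\Delta C^\phi=(C^\phi\otimes1)\,\tau(C^\phi),\qquad\Delta\rho(F)=\tau(\rho(F))\quad(F\in P).
\end{equation}
Thus $\rho$ is a coaction, and the character group $G_R$ of $H_R$ acts on $P$ by the automorphisms $\rho_f(F)=f(\rho(F))$.

Let $M_r\subset P$ be the space of series supported on $\Sigma_r$, and put $M=\prod_rM_r$. We regard the $x_{r,m}$ as linear coordinates on $M$.

\begin{prop}\label{prop:affine}
The map $W:f\mapsto(f(W^r))_r$ is a bijection $G_R\to M$. The formula $f\cdot t=\big(f(C^r)\rho_f(t_r)\big)_r$ defines a linear action of $G_R$ on $M$, and
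\begin{equation}\label{eq:affine}
W(ff')=W(f)+f\cdot W(f').
\end{equation}
\end{prop}
\begin{proof}
The map is bijective because $H_R$ is freely generated by the $x_{r,m}$. By \eqref{eq:coaction} the formula defines an action on $P^R$. Applying $f\otimes f'$ to \eqref{eq:cop} gives \eqref{eq:affine}, which also shows that $M$ is invariant.
\end{proof}

It remains to find the sets $\Sigma_r$. Let $Q$ be the abelian group generated by $\Phi$ with the relations $\phi+\bar\phi=0$ for propagating $\phi$. The {\it charge} $[r]\in Q$ is the sum of the legs of $r$. Suppose that in a collection of vertices some half-edges are marked and all others are propagating. The {\it incidence graph} has a node for every vertex, and a node for every edge type that occurs among the unmarked half-edges. Each unmarked half-edge gives a link from its vertex to its edge type.

\begin{prop}\label{prop:graphs}
We have $m\in\Sigma_r$ if and only if the following hold:
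\begin{enumerate}
\item $\sum_vm_v[v]=[r]$;
\item in a collection with $m_v$ vertices of each type $v$, one can mark half-edges matching the legs of $r$ so that all others are propagating and the incidence graph is 2-edge-connected.
\end{enumerate}
\end{prop}
\begin{proof}
Given a 1PI graph, mark its external half-edges, subdivide each edge and identify the new nodes of equal type. These operations preserve 2-edge-connectedness, so the conditions are necessary.

The converse is a splitting-off statement of the kind found in \cite{NW85,BGJS99}; here is a direct proof. By the first condition, the links at each edge-type node can be given signs, half of them $+$ and half $-$, in such a way that links of opposite signs have conjugate types. Let $B$ be 2-edge-connected and let $z$ be such a node, of degree at least $4$. We show that a $+$ link $a$ and a $-$ link $b$ can be moved from $z$ to a new node $z'$, keeping the graph 2-edge-connected. Repeating this produces the subdivision of the required 1PI graph.

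Write $d(X)$ for the number of links of $B$ leaving a set of nodes $X$. Call $(a,b)$ {\it bad} if the new graph has a cut with at most one link. Such a cut separates $z$ from $z'$; let $X\cup\{z'\}$ be the side containing $z'$. If $i$ of the links $a,b$ end in $X$, the cut has $d(X)+2-2i$ links. Hence both end in $X$, and $d(X)\leq3$.

If $B-z$ is disconnected, choose $a$ and $b$ ending in different components. Any $X$ containing both ends has $d(X)\geq2+2$, so this pair is not bad.

Now let $B-z$ be connected. For a bad pair, $X$ is not all of $B-z$, since $z$ has degree at least $4$. So exactly one link of $B-z$ leaves $X$, and $a,b$ are the only links from $z$ to $X$. Take two $+$ links $a,a'$ and two $-$ links $b,b'$, and suppose that $(a,b)$ and $(a,b')$ are bad, with sets $X$ and $X'$. The four sets $X\cap X'$, $X\setminus X'$, $X'\setminus X$ and $(B-z)\setminus(X\cup X')$ contain the ends of $a,b,b',a'$ respectively. At most two links run between these four non-empty sets, contradicting the connectedness of $B-z$.
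\end{proof}

\begin{rem}
The second condition depends only on the numbers $\min(m_v,N(r)+2)$. Indeed, if $m_v\geq N(r)+2$, two copies of $v$ carry no mark. The condition then fails unless $v$ has at least two legs, all propagating. In that case the two copies span a 2-edge-connected subgraph, and further unmarked copies make no difference. For finite $R_V$, the set $\Sigma_r$ is therefore given by charge conservation and a finite table.
\end{rem}

\section{Coaction on constrained coupling constants}

\subsection{The Hopf ideal and its quotient}

\begin{defn}
The {\rm Slavnov--Taylor identity} of $F\in I$ is the relation $\rho(F)\equiv0$ modulo $I$. It {\rm holds modulo} an ideal $J$ if the coefficients modulo $I$ of $\rho(F)$ lie in $J$. We write $J_I$ for the ideal generated by these coefficients, for all $F\in I$. We write $H_I$ for the algebra generated by the coefficients modulo $I$ of the $W^r$.
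\end{defn}

Thus $H_I$ is generated by the Green's functions of the theory in which the relations $I$ are imposed. The coefficients modulo $I$ of $C^r$ and of every $\rho(F)$ lie in $H_I$. For a subspace $T\subset M$, let $H_T$ be the algebra generated by the linear combinations of the $x_{r,m}$ that vanish on $T$. Then
$$
H_I=H_{T_I},\qquad T_I:=\prod_r(I\cap M_r).
$$

\begin{lma}\label{lma:closure}
Let $J$ be a Hopf ideal modulo which the Slavnov--Taylor identities of all $F\in I\cap M_r$ hold, for all $r$. Then the image of $H_I$ in $H_R/J$ is a Hopf subalgebra.
\end{lma}
\begin{proof}
Fix $r$. Choose a basis $\{u_i\}$ of the span of the $x_{r,m}$ that extends a basis of the annihilator of $I\cap M_r$, and let $F_i\in M_r$ be the dual family. For each $i$, either $u_i\in H_I$ or $F_i\in I$. Since $W^r=\sum_iF_iu_i$, Equation \eqref{eq:cop} becomes
$$
\Delta W^r=W^r\otimes1+\sum_iC^r\rho(F_i)\otimes u_i .
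$$
Applying $\ell\in I^\perp$ gives a finite sum. All first legs lie in $H_I$, and those with $F_i\in I$ lie in $J$. Hence $\Delta H_I\subset H_I\otimes H_I+J\otimes H_R$.
\end{proof}

Let $\bar M_r$ be the image of $M_r$ in $A$. For $Z\in(1+\m)^{R_E}$, let $Z^v$ be obtained from $C^v$ by substituting $Z_e$ for $G^e$. We give $(1+\m)^{R_E}\rtimes\Aut(A)$ the product $(Z,a)(Z',a')=(Z\,a(Z'),aa')$, automorphisms being continuous.

\begin{thm}\label{thm:ideal}
Let $I$ be any proper closed ideal of $P$.
\begin{enumerate}
\item $J_I$ is a Hopf ideal. It is generated by the Slavnov--Taylor identities of any set that generates $I$ as a closed ideal. It is the smallest ideal modulo which $\rho$ descends to $A$, and it is the vanishing ideal of the group $\{f\in G_R:\rho_f(I)\subset I\}$.
\item The image of $H_I$ in $H_R/J_I$ is a Hopf subalgebra. Its character group is exactly
$$
\big\{(Z,a)\in(1+\m)^{R_E}\rtimes\Aut(A)\;:\;Z_e\in1+\bar M_e,\ \ Z^v\,a(\lambda_v)\in\lambda_v+\bar M_v\ \text{ for all }e,v\big\}.
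$$
\end{enumerate}
\end{thm}
\begin{proof}
For any ideal $J$, the $F$ whose Slavnov--Taylor identity holds modulo $J$ form a closed ideal of $P$. This gives the statement on generators, and minimality is the definition of $J_I$.

Choose a basis $\{\ell_i\}$ of the continuous dual of $P$ that extends a basis of $I^\perp$, with dual family $F_i\in P$. For each $k$, either $\ell_k\in I^\perp$ or $F_k\in I$. Put $t_{ij}=\ell_i(\rho(F_j))$. By \eqref{eq:coaction},
$$
\Delta t_{ij}=\sum_kt_{ik}\otimes t_{kj},\qquad\epsilon(t_{ij})=\delta_{ij},
$$
and the sum is finite by continuity. The ideal $J_I$ is generated by the $t_{ij}$ with $\ell_i\in I^\perp$ and $F_j\in I$. For these, each term of the sum has a leg in $J_I$, and the counit vanishes. So $J_I$ is a Hopf ideal. As $f(\ell(\rho(F)))=\ell(\rho_f(F))$, the group $G_{J_I}$ is the stabilizer of $I$. Lemma \ref{lma:null} completes the first part.

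By Lemma \ref{lma:closure} the image of $H_I$ is a Hopf subalgebra. Every character of $H_I$ extends to $H_R$, and $J_I$ is generated by elements of $H_I$. Hence $G_{J_I}$ maps onto the character group of this image. To $f\in G_{J_I}$ assign the classes $Z_e$ of $f(G^e)$ and the automorphism $a$ induced by $\rho_f$. This is a homomorphism by \eqref{eq:coaction}, and in $A$ we have
$$
f(W^e)=1-Z_e,\qquad f(W^v)=Z^va(\lambda_v)-\lambda_v .
$$
So $(Z,a)$ satisfies the stated conditions, and it carries the same information as the restriction of $f$ to $H_I$. Conversely, given such a pair, lift the right-hand sides to $M_e$ and $M_v$. By Proposition \ref{prop:affine} they define a character $f$. The map $P\to A$ induced by $\rho_f$ sends $\lambda_v$ to $a(\lambda_v)$, so it kills $I$. Thus $f\in G_{J_I}$.
\end{proof}

The first part identifies $J_I$ with the ideal defined indirectly in \cite[Section 4.5]{Sui09}. The spaces $\bar M_r$ in the second part are given by Proposition \ref{prop:graphs}.

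\begin{rem}
Theorem \ref{thm:ideal} and Theorem \ref{thm:converse} below use only \eqref{eq:cop} and the algebraic independence of the non-zero $x_{r,m}$. They therefore remain true in the quotient of $H$ by any Hopf ideal generated by graphs, if $\Sigma_r$ refers to the surviving graphs. This covers the removal of graphs by power counting, whenever these generate a Hopf ideal.
\end{rem}

\subsection{The master equation}

We now take the BV-setting of \cite[Section 4]{Sui09}. Each field $\phi$ has a non-propagating source $K_\phi$, and we require $C^{K_\phi}C^\phi=1$. The action is
$$
S=S_0+\sum_v\lambda_v\,\iota(v).
$$
Here $S_0$ is quadratic with $(S_0,S_0)=0$, and $\iota(v)$ is a local functional with one factor for each leg of $v$. Expand the anti-bracket as $(S,S)=\sum_iF_i\,O_i$, where the functionals $O_i$ are linearly independent and homogeneous in each field. Let $I$ be the closed ideal generated by the $F_i\in P$.

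Let $\sigma$ be the rescaling $\phi\mapsto C^\phi\phi$ of all fields and sources. The {\it dressed action} is
$$
S_H=\sigma(S_0)+\sum_vG^v\,\iota(v).
$$
If $S_0$ is the sum of the kinetic terms $\iota(e)$, this is just $\sum_{r\in R}G^r\iota(r)$.

\begin{corl}\label{corl:master}
For every such action, the Hopf ideal $J_I$ is generated by the coefficients modulo $I$ of $(S_H,S_H)$.
\end{corl}
\begin{proof}
The functional $S_H$ is obtained from $S$ by substituting $\rho(\lambda_v)$ for $\lambda_v$ and applying $\sigma$. Since $\sigma$ preserves the anti-bracket, $(S_H,S_H)=\sum_i\rho(F_i)\,\sigma(O_i)$. Each $\sigma(O_i)$ is $O_i$ times an invertible series, so the claim follows from Theorem \ref{thm:ideal}.
\end{proof}

In particular, a counterterm map vanishes on $J_I$ if and only if the corresponding bare action solves the master equation whenever $S$ does.

\begin{ex}
Consider an abelian gauge theory with ghost $\omega$ and a Yukawa term $y\,\bar\psi_1\varphi\psi_2$. Let $q_1,q_2,q_3$ be the couplings of the source vertices that give the BRST-variations of the three fields. With suitable signs, the coefficient of $\omega\bar\psi_1\varphi\psi_2$ in $(S,S)$ is a multiple of $y(q_1+q_2+q_3)$. It contributes to $J_I$ the additive identity
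$$
\rho(y)\big(\rho(q_1)+\rho(q_2)+\rho(q_3)\big)\equiv0\mod I .
$$
\end{ex}

\subsection{Simple theories}

Call the theory {\it simple} if all vertices have valence at least $3$ and $I$ is the kernel of the map $\lambda_v\mapsto g^{N(v)-2}$ to $\C[[g]]$. By \eqref{eq:euler}, $H_I$ is then freely generated by the $l$-loop parts $W^r_l$ of the Green's functions. Here $l$ runs over the set $L_r$ of loop numbers of graphs with residue $r$. Define $Y_v\in1+g^2H_I[[g^2]]$ by $\rho(\lambda_v)\equiv g^{N(v)-2}Y_v$ modulo $I$.

If there is a trivalent vertex $v_0$, then $I$ is generated by the $\lambda_v-\lambda_{v_0}^{N(v)-2}$. Theorem \ref{thm:ideal} then returns the generators $Y_v-Y_{v_0}^{N(v)-2}$ of \cite{Sui09}, and it gives the following.

\begin{corl}\label{corl:simple}
For a simple theory with a trivalent vertex, the character group in Theorem \ref{thm:ideal} equals $(1+g^2\C[[g^2]])^{R_E}\rtimes\Diff_{\mathrm{odd}}$ if and only if every $L_r$ consists of all positive integers. Here $\Diff_{\mathrm{odd}}$ is the group of substitutions $g\mapsto gX$ with $X\in1+g^2\C[[g^2]]$.
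\end{corl}
\begin{proof}
The conditions say that $Z_e-1$ contains only powers $g^{2l}$ with $l\in L_e$, and $Z^vX^{N(v)-2}-1$ only those with $l\in L_v$. This proves sufficiency. For necessity take $Z_e=1+g^{2l}$, and then $Z=1$ with $X=1+g^{2l}$.
\end{proof}

\section{Necessity of the Slavnov--Taylor identities}

We now consider an arbitrary Hopf ideal generated by elements of $H_I$, that is, by polynomial identities between the Green's functions of the constrained theory. The results of this section rest on the following observation.

\begin{lma}\label{lma:translate}
Let $T\subset M$ be a closed subspace and $J$ a Hopf ideal generated by elements of $H_T$.
\begin{enumerate}
\item If the image of $H_T$ in $H_R/J$ is a Hopf subalgebra, then $f\cdot T\subset T$ for all $f\in G_J$.
\item In any case, $J$ is generated by elements of $H_{T'}$, where $T'$ is the span of the $f\cdot T$ with $f\in G_J$.
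\end{enumerate}
\end{lma}
\begin{proof}
The set $W(G_J)\subset M$ contains $0$ and is stable under translation by $T$, since the generators of $J$ are invariant under these translations.

For the first part, let $t\in T$ and $f'=W^{-1}(t)$. Then $f'\in G_J$, and $f'$ agrees with $\epsilon$ on $H_T$. By the hypothesis, $ff'$ agrees with $f$ on $H_T$ for every $f\in G_J$. So $f\cdot t=W(ff')-W(f)$ is annihilated by $T^\perp$ and lies in $T$.

For the second part, \eqref{eq:affine} shows that the affine map $t\mapsto W(f)+f\cdot t$ permutes $W(G_J)$ when $f\in G_J$. Hence $W(G_J)$ is stable under translation by $f\cdot T$, and so by $T'$. Write $H_R=H_{T'}[y_1,y_2,\ldots]$, where the linear forms $y_i$ are independent on $T'$. Translation by $T'$ fixes the elements of $H_{T'}$ and changes any finite number of the $y_i$ arbitrarily. If $h\in J$ is expanded in the $y_i$, its coefficients therefore vanish on $G_J$. They lie in $J$ by Lemma \ref{lma:null}.
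\end{proof}

\subsection{Existence of Hopf subalgebras}

\begin{thm}\label{thm:converse}
Let $I$ be any proper closed ideal and $J$ a Hopf ideal generated by elements of $H_I$. The image of $H_I$ in $H_R/J$ is a Hopf subalgebra if and only if the Slavnov--Taylor identity of every $F\in I\cap M_r$, $r\in R$, holds modulo $J$.
\end{thm}
\begin{proof}
Sufficiency is Lemma \ref{lma:closure}. Conversely, Lemma \ref{lma:translate} with $T=T_I$ gives $f(C^r)\rho_f(F)\in I$ for all $F\in I\cap M_r$ and $f\in G_J$. Since $f(C^r)$ is invertible, $\rho_f(F)\in I$. The coefficients modulo $I$ of $\rho(F)$ thus vanish on $G_J$, and Lemma \ref{lma:null} applies.
\end{proof}

Call a vertex type {\it internal} if it has at least two legs and all of them are propagating. Let $\Lambda^+$ be the monoid of exponents $n$ that are supported on internal types and satisfy $\sum_vn_v[v]=0$. Let $\Lambda$ be the group it generates, and $P^\circ$ the algebra of series supported on $\Lambda^+$. A graph whose residue is an edge or an internal vertex contains only internal vertices, and its total charge is that of its residue. Therefore $\rho(F)$ is supported on $\Lambda^+$ for all $F\in P^\circ$.

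We call the theory {\it connected} if there is a 1PI graph without external half-edges that contains an edge of every type. We fix such a graph, with vertex content $n_0\in\Lambda^+$, and put $\mu=\lambda^{n_0}$.

\begin{lma}\label{lma:absorb}
In a connected theory, $\Sigma_r+n_0+\Lambda^+\subset\Sigma_r$ for all $r$. Equivalently, $\mu P^\circ M\subset M$.
\end{lma}
\begin{proof}
Let $m\in\Sigma_r$ and $n\in\Lambda^+$. The incidence graphs for $m$ and $n_0$ are 2-edge-connected and share a node, so their union is 2-edge-connected. It contains all edge-type nodes, and each vertex of $n$ is attached to it by at least two links. The total charge is still $[r]$, so Proposition \ref{prop:graphs} applies.
\end{proof}

\begin{corl}\label{corl:rank}
Suppose that every vertex type is the residue of some graph, and that some 1PI graph without external half-edges contains all vertex and edge types. Let $\deg:\Z^{R_V}\to\Z^s$ be linear, with finite fibres on each $\Sigma_r$. The elements $\sum_{\deg m=\beta}x_{r,m}$ generate a Hopf subalgebra of $H_R$ if and only if $\deg$ is injective on $\Lambda$. The minimal rank of such a grading is thus
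$$
\operatorname{rank}\Lambda=|R_V|-\operatorname{rank}\,\langle[v]:v\in R_V\rangle .
$$
\end{corl}
\begin{proof}
We may take $n_0$ with all entries positive, so $\Lambda$ is the kernel of the charge map $\Z^{R_V}\to Q$. Each $\Sigma_r$ lies in a coset of $\Lambda$. If $\deg$ is injective on $\Lambda$, the given elements therefore generate $H_R$.

Conversely, let $T$ be their annihilator and suppose that $H_T$ is a Hopf subalgebra. Lemma \ref{lma:translate} with $J=0$ shows that $T$ is $G_R$-invariant. Let $n\in\Lambda$ with $\deg n=0$, fix $v$, and pick $p\in\Sigma_v$. By Lemma \ref{lma:absorb}, $m'=p+kn_0$ and $m=m'+n$ lie in $\Sigma_v$ for large $k$. Then $t=\lambda^m-\lambda^{m'}\in M_v$ belongs to $T$. Let $f_z$ be the character with $f_z(W^v)=z\lambda^p$ and $f_z(W^r)=0$ otherwise. The term of $f_z\cdot t$ linear in $z\in\C$ is $\lambda^p\,\partial t/\partial\lambda_v$, and it lies in $T$. Its two monomials have the same degree, so the sum $m_v-m_v'=n_v$ of their coefficients vanishes. Hence $n=0$.
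\end{proof}

Foissy \cite{Foi15} showed that the minimal rank is $|R_V|$ for QED, $\varphi^3$-theory and QCD, and conjectured the same for theories with enough primitive graphs. In the present setting no condition on primitive graphs is needed. The rank is $|R_V|$ precisely when every vertex has as many legs $\phi$ as $\bar\phi$, for all $\phi$.

\subsection{Rigidity}

We no longer assume that the Green's functions close under the coproduct.

\begin{thm}\label{thm:rigid}
Suppose that the theory is connected and that $\mu$ is not a zero divisor in $A$. For every Hopf ideal $J$ generated by elements of $H_I$, at least one of the following holds:
\begin{enumerate}
\item the Slavnov--Taylor identity of every $F\in I\cap P^\circ$ holds modulo $J$;
\item there is a $D\in P\setminus I$ with $DM\subset M$ such that $J$ is generated by elements of $H_{T_I+DM}$.
\end{enumerate}
\end{thm}
\begin{proof}
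If the first statement fails, Lemma \ref{lma:null} provides $F\in I\cap P^\circ$ and $f\in G_J$ with $\rho_f(F)\notin I$. Put $D=\mu\rho_f(F)$. Then $D\notin I$, and $DM\subset M$ by Lemma \ref{lma:absorb}. For $t\in M$, the element
$$
f^{-1}\cdot(Dt)=\rho_{f^{-1}}(\mu)\,F\,(f^{-1}\cdot t)
$$
lies in $M$ and has all its components in $I$. So it lies in $T_I$, and $DM\subset f\cdot T_I$. Now apply the second part of Lemma \ref{lma:translate}.
\end{proof}

In the second case, arbitrary elements of $DM_r$ can be added to the Green's functions without affecting the identities. In this sense they impose nothing away from the hypersurface $D=0$.

For simple theories this can be made quantitative. Put $\Lambda_0=\{n\in\Lambda:w(n)=0\}$. The space $I\cap P^\circ$ is topologically spanned by the $\lambda^m-\lambda^{m'}$ with $m,m'\in\Lambda^+$ and $w(m)=w(m')$. The identities in the first case therefore read
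\begin{equation}\label{eq:ST}
Y^n:=\prod_vY_v^{n_v}=1\qquad(n\in\Lambda_0).
\end{equation}
An element of $\Lambda^+$ has an even number of half-edges, so $w(\Lambda)=2\delta\Z$ for an integer $\delta$. Call $\kappa\geq1$ {\it admissible} if the following holds for each $r$, and each $j\geq\kappa$ that is congruent modulo $\delta$ to an element of $L_r$: among the differences of $j$-loop elements of $\Sigma_r$ there is a spanning set of $\Lambda_0\otimes\Q$ contained in $\Lambda_0$.

\begin{thm}\label{thm:loops}
A simple connected theory with finitely many vertex types has an admissible $\kappa$. Let $J$ be a Hopf ideal generated by polynomials in the $W^r_j$, and suppose that the identities \eqref{eq:ST} first fail modulo $J$ at loop order $l$. Then $J$ is generated by polynomials in the finitely many $W^r_j$ with $j<l+\kappa$.
\end{thm}
\begin{proof}
Let $b_1,\ldots,b_s$ be a basis of $\Lambda_0$. Choose $p\in\Lambda^+$ with all $p+b_i\in\Lambda^+$, which is possible because $\Lambda=\Lambda^+-\Lambda^+$. For each $r$ and each class modulo $\delta$ that meets $L_r$, fix $m\in\Sigma_r$ with loop number in that class. By Lemma \ref{lma:absorb}, $m+n_0+p+n$ and all $m+n_0+p+n+b_i$ lie in $\Sigma_r$ for $n\in\Lambda^+$. The monoid $w(\Lambda^+)$ contains all large multiples of $2\delta$, so these elements reach every large loop number in the class. There are finitely many $r$ and classes, and hence an admissible $\kappa$ exists.

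By Lemma \ref{lma:null} there is an $f\in G_J$ with
$$
f(Y^n)=1+y(n)\,g^{2l}+O(g^{2l+2})\qquad(n\in\Lambda_0),
$$
where $y:\Lambda_0\to\C$ is additive and non-zero. For $n\in\Lambda^+$ the series $\rho(\lambda^n)$ is supported on $\Lambda^+$, so $Y^n$ is a series in $g^{2\delta}$. The same then holds for all $n\in\Lambda$, and $\delta$ divides $l$.

Let $T'$ be as in Lemma \ref{lma:translate}, for $T=T_I$. A linear form vanishing on $T'$ vanishes on $T_I$, so it is a finite sum $\sum c_{r,k}W^r_k$ with $k\in L_r$. Fix $r$, let $k$ be maximal with $c_{r,k}\neq0$, and suppose that $k\geq l+\kappa$. By admissibility there are $m,m'\in\Sigma_r$ of loop number $k-l$ with $m-m'\in\Lambda_0$ and $y(m-m')\neq0$. The element $t=\lambda^m-\lambda^{m'}\in M_r$ lies in $T_I$. Modulo $I$,
$$
f\cdot t\equiv g^{w(m)}f\big(C^rY^{m'}(Y^{m-m'}-1)\big)=y(m-m')\,g^{N(r)-2+2k}+\text{higher powers of }g .
$$
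The linear form thus takes the value $c_{r,k}\,y(m-m')\neq0$ on $f\cdot t\in T'$, a contradiction. So $H_{T'}$ involves only the $W^r_k$ with $k<l+\kappa$, and Lemma \ref{lma:translate} finishes the proof.
\end{proof}

\section{Example: Yang--Mills theory}\label{sect:ym}

Take a simple gauge group, with gluon $A$, ghosts $\omega,\bar\omega$ and any finite number of quarks $\psi,\bar\psi$. The internal vertices are $A^3$, $A^4$, $\bar\omega A\omega$ and $\bar\psi A\psi$. The source vertices are $K_AA\omega$, $K_\omega\omega\omega$, $K_\psi\omega\psi$ and $K_{\bar\psi}\omega\bar\psi$. We impose the usual relations $\lambda_v=g^{N(v)-2}$, which are derived from the master equation in \cite[Section 5]{Sui09} for the pure theory. Writing $G^A,G^\omega,G^\psi$ for the Green's functions of the edges, we take
$$
C^A=(C^{\bar\omega})^{-1}=\sqrt{G^A},\qquad C^\omega=G^\omega\sqrt{G^A},\qquad C^\psi=C^{\bar\psi}=\sqrt{G^\psi},\qquad C^{K_\phi}=(C^\phi)^{-1}.
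$$

\subsection{The massless theory}

This theory is simple and connected, with $\delta=1$. Series with constant term $1$ have unique roots, so \eqref{eq:ST} is equivalent to
\begin{equation}\label{eq:ym}
Y_{A^4}=Y_{A^3}^2,\qquad Y_{\bar\omega A\omega}=Y_{A^3},\qquad Y_{\bar\psi A\psi}=Y_{A^3}.
\end{equation}

Every residue has a one-loop graph with a gluon edge. Into such an edge we can repeatedly insert one-loop self-energies, whose monomials are $\lambda_{A^3}^2$, $\lambda_{A^4}$, $\lambda_{\bar\omega A\omega}^2$ and $\lambda_{\bar\psi A\psi}^2$. The differences of these exponents span $\Lambda_0\otimes\Q$. Hence $\kappa=2$ is admissible, and every $L_r$ consists of all positive integers. By Corollary \ref{corl:simple}, the character group is the full semidirect product $(1+g^2\C[[g^2]])^{R_E}\rtimes\Diff_{\mathrm{odd}}$.

\begin{thm}\label{thm:ym}
In massless Yang--Mills theory, let $J$ be a Hopf ideal generated by polynomials in the $W^r_j$. The following are equivalent:
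\begin{enumerate}
\item the Slavnov--Taylor identities \eqref{eq:ym} hold modulo $J$;
\item the $W^r_j$ generate a Hopf subalgebra of $H_R/J$;
\item $J$ is not finitely generated.
\end{enumerate}
If \eqref{eq:ym} first fails at loop order $l$, then $J$ is generated by polynomials in the $W^r_j$ with $j\leq l+1$. For every $l\geq2$ this bound is optimal.
\end{thm}
\begin{proof}
The space $I\cap M_r$ is topologically spanned by the $\lambda^m-\lambda^{m'}$ with $m,m'\in\Sigma_r$ of equal loop number. A graph contains a source vertex only if that vertex is its residue, and then exactly once. So $m-m'\in\Lambda_0$, and we have seen that these differences span $\Lambda_0\otimes\Q$. Theorem \ref{thm:converse} thus gives the equivalence of 1 and 2.

Theorem \ref{thm:loops} with $\kappa=2$ gives the bound $l+1$, and shows that 3 implies 1. If $J$ is finitely generated, its generators do not involve $W^{A^4}_j$ for some large $j$. Changing that coordinate preserves $G_J$ but not the first identity in \eqref{eq:ym}. So 1 implies 3.

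For optimality let $l\geq2$. Let $J$ be generated by all $W^r_j$ with $j<l$, together with the ghost self-energy $W^\omega_{l+1}$. By \eqref{eq:cop},
$$
\Delta W^r_k=W^r_k\otimes1+1\otimes W^r_k+\sum_mh_m\otimes x_{r,m},
$$
where $m$ has loop number $i$ with $1\leq i<k$, and $h_m$ is a homogeneous polynomial of loop order $k-i$ in the $W^s_j$. For $k<l$, all $h_m$ lie in $J$. For $W^\omega_{l+1}$ this is still true when $i\geq2$. When $i=1$ the only monomial is $\lambda^2_{\bar\omega A\omega}$, so $x_{\omega,m}=W^\omega_1\in J$. Hence $J$ is a Hopf ideal. The identities \eqref{eq:ym} first fail at order $l$, because the $W^r_l$ remain independent modulo $J$. Finally, $W^\omega_{l+1}$ is an independent variable, so $J$ is not generated in orders at most $l$.
\end{proof}

\begin{rem}
Theorems \ref{thm:converse} and \ref{thm:ym} fail for Hopf ideals that are not generated by elements of $H_I$. Let $\xi$ be the infinitesimal character that equals $1$ on a single one-loop generator $x_{A^4,m}$ and vanishes on the others. The map $h\mapsto\exp(z\xi)(h)$ is a surjection of Hopf algebras $H_R\to\C[z]$, whose kernel is not finitely generated. It sends $W^{A^4}_1$ to $z$, so $H_I$ maps onto a Hopf algebra. Yet \eqref{eq:ym} fails at one loop.

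Connectedness cannot be dropped from Theorems \ref{thm:rigid} and \ref{thm:loops} either. In two decoupled copies of the theory one can impose \eqref{eq:ym} on just one copy.
\end{rem}

\subsection{A massive quark}

Now take one quark and add a vertex $\bar\psi\psi$ with an unconstrained coupling $\mass$, so that $A=\C[[g,\mass]]$. By Theorem \ref{thm:ideal}, $J_I$ is generated by the coefficients of $g^{2l}\mass^k$ in $Y_v-Y_{A^3}^{N(v)-2}$, for $N(v)\geq3$.

Mass vertices can be inserted in any quark edge. A graph with a quark edge exists for every residue from two loops on. At one loop it exists unless the residue has a ghost leg and no quark leg. Therefore $\bar M_r=g^{N(r)}\C[[g^2,\mass]]$, except that for these residues the coefficient of $g^{N(r)}$ is constant. The exceptional vertices all have $Z^v=Z_\omega\sqrt{Z_A}$.

The character group thus consists of the pairs $(Z,a)$ with
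$$
a(g)=gX,\qquad a(\mass)\in\mass+g^2\C[[g^2,\mass]],\qquad Z_A,Z_\omega,Z_\psi,X\in1+g^2\C[[g^2,\mass]],
$$
for which the coefficients of $g^2$ in $Z_\omega$ and in $Z_AX^2$ do not depend on $\mass$. Here the subgroup is proper: at one loop, the mass dependence of the charge renormalization is dictated by the gluon self-energy.

\section{Outlook}

Corollary \ref{corl:master} reduces the vanishing of the counterterms on $J_I$ to the master equation for the bare action. To establish the latter requires analytic input, such as an invariant regularization and the Zinn-Justin equation, which we have not treated.

Theorem \ref{thm:ideal} allows infinitely many vertices. Its automorphisms act on the whole space of solutions of the master equation, including the directions given by non-linear field redefinitions. We have not separated these directions from the essential couplings. Doing so would be needed for the semidirect product with all canonical transformations anticipated in the outlook of \cite{Sui09}.

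\end{document}
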